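\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\pb}{\bar\psi}

\begin{document}
\title{Bending Elasticity of Fluid Membranes with the Mean Curvature Measure: Summation of the Leading Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinnow and Helfrich found, to first order in $kT$, that a fluid membrane is stiffened by its undulations and keeps its Gaussian modulus and spontaneous curvature if mean curvature is the measure of integration. We sum the leading logarithms to all orders, taking into account that the Jacobian of the measure is itself renormalized. The stiffening accelerates and ends in a pole at a finite membrane size. The Gaussian modulus and the spontaneous curvature change at second order, and the latter reverses its sign before the pole. We then treat all invariant measures with a local second order Jacobian. None of their fixed points stiffens the membrane, and each of these measures leads to strong coupling at a finite size. One fixed point is supersymmetric, which provides an independent check of the flow equations.
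\end{abstract}

\section*{Introduction}
Thermal undulations limit the orientational order of a fluid membrane \cite{DGT} and make its elastic constants depend on its size. To first order in $kT$, a piece of $M$ molecules with bare bending rigidity $\kappa_0$ has the effective rigidity
\begin{equation}\label{first}
\kappa=\kappa_0-\alpha\,\frac{kT}{8\pi}\log M .
\end{equation}
Helfrich's first calculation gave $\alpha=1$ \cite{H85}. With normal displacement as the measure of integration the result is $\alpha=3$ \cite{PL,For,Kl,DL}, and softening is also seen in simulated vesicles \cite{GK}. Helfrich later argued that one should integrate over mean curvature instead, and obtained $\alpha=-1$ \cite{H98}. Pinnow and Helfrich \cite{PH} extended this to general shapes and found that neither the Gaussian modulus $\kb$ nor the spontaneous curvature $c_s$ is renormalized. They raised the possibility that the bending elasticity of a membrane, unlike that of a polymer, does not break down at large scales. Nishiyama's transfer matrix studies of a lattice version of the measure support the stiffening for $\kappa_0\lesssim kT$ \cite{Ni}. To our knowledge, the analytical results for this measure all stop at first order.

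For the displacement measure, eq.~(\ref{first}) already contains all leading logarithms. We show that this is not so for the curvature measure. Its Jacobian is the partition function of two massless anticommuting fields, whose couplings to the curvature change with the scale. We first derive closed flow equations for these couplings and the elastic constants. From them we obtain $\kappa$, $\kb$ and $c_s$ to all orders in $(kT/\kappa_0)\log M$ and prove that $\kappa$ has a pole. Next we show that no other choice of a local Jacobian yields a membrane that stays weakly coupled at all scales. Finally, we identify the attractive fixed point of the flow, which has $\alpha=1$, with a known supersymmetric model \cite{KW,Ho}.

\section*{Formulation of the problem}
We use the notation of \cite{PH} and measure energies in units of $kT$. The bending Hamiltonian is
\begin{equation}\label{H}
H=\int \dd^2\sigma\sqrt g\,\Big(\tfrac12\kappa J^2-\gamma J+\kb K\Big),\qquad \gamma=\kappa c_s ,
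\end{equation}
where $J=c_1+c_2$ and $K=c_1c_2$ are the trace and the determinant of the curvature tensor $J^i_j$. A subscript $0$ marks bare values at the molecular distance $a$. Unmarked symbols denote effective values, obtained by integrating out all wavelengths between $a$ and the size $L$. With $M=L^2/a^2$ we put
\begin{equation}
t=\frac1{4\pi}\log\frac La ,\qquad x=\frac t{\kappa_0}=\frac{\log M}{8\pi\kappa_0}.
\end{equation}
Our aim is to find $\kappa/\kappa_0$, $(\kb-\kb_0)/\kappa_0$ and $c_s/c_{s0}$ in the limit $\kappa_0\to\infty$ at fixed $x$. This limit retains the leading logarithm of every order of perturbation theory. As in \cite{PH}, the background curvature and $c_s$ are taken to be weak on the scale $L$, and the membrane is free of tension. Powers of the cutoff are dropped, as in dimensional regularization.

\section*{Considerations on the measure of integration}
A small normal displacement $\nu$ changes the curvature by
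\begin{equation}\label{dJ}
\delta J=(D^2+J^2-2K)\,\nu ,
\end{equation}
$D^2$ being the Laplace--Beltrami operator. Pinnow and Helfrich integrate over $\delta J$. At the background shape their volume element is thus
\begin{equation}\label{measure}
{\cal D}[\nu]\,\det(-D^2-J^2+2K).
\end{equation}
First order needs the volume element only there, while higher orders need it at every shape. Since any shape may serve as background, the only extension that does not single out one of them is (\ref{measure}) evaluated on the fluctuating surface. This is what we call the mean curvature measure. The geometrical factors contained in ${\cal D}[\nu]$ \cite{Cai} do not contribute leading logarithms.

We write the determinant as an integral over anticommuting ghost fields $\pb,\psi$. With $\rho=\pb\psi$, their Hamiltonian is a special case of
\begin{equation}\label{gh}
H_{gh}=\int\dd^2\sigma\sqrt g\,\Big[D^i\pb D_i\psi-\frac{pJ^2+b(J^2-4K)}4\rho-\frac f\kappa J\rho+\frac w{2\kappa}(D\rho)^2\Big],
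\end{equation}
namely
\begin{equation}\label{init}
p_0=b_0=2,\qquad w_0=f_0=0 .
\end{equation}
The displacement measure corresponds to $p_0=b_0=w_0=f_0=0$. Integrating over the weighted curvature $g^{n/2}J$ replaces $J^2$ by $(1-n)J^2$ in (\ref{measure}), so that $p_0=2-4n$ and $b_0=2$.

In two dimensions the ghosts and the surface normal are dimensionless. The counterterms are therefore local invariants with at most two derivatives of these fields. Because of
\begin{equation}\label{nil}
\rho\psi=\rho\pb=0,\qquad (D\rho)^2=-2\rho\,D^i\pb D_i\psi ,
\end{equation}
$H+H_{gh}$ contains all of them except the tension and a ghost mass term $\rho$. We keep both at zero. For the ghost mass this means that the Jacobian of a macroscopically flat membrane has no gap, in accordance with the fact that a translation leaves the curvature unchanged. The family (\ref{gh}) is then closed under renormalization. It includes every Euclidean invariant Jacobian given by $D^2$ plus a local potential without a length of its own.

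After the rescaling $\psi\to\sqrt\kappa\,\psi$, $\pb\to\sqrt\kappa\,\pb$, the rigidity multiplies the whole Hamiltonian. At fixed $p,b,w$ each further loop thus costs a factor $1/\kappa$, and the one-loop flow of all couplings sums the leading logarithms. The subleading ones are not fixed by (\ref{measure}) alone. They are changed by a shift of $p_0$ of order $1/\kappa_0$, that is, by the regularization of the determinant.

\section*{Basic formulas}
It is convenient to consider first a membrane carrying $N$ internal fields $\phi^A$,
\begin{equation}\label{gen}
H=\int\dd^2\sigma\sqrt g\,\Big[\tfrac12\kappa(\phi)J^2-\gamma(\phi)J+\kb(\phi)K+\tfrac12G_{AB}(\phi)D^i\phi^AD_i\phi^B\Big].
\end{equation}
Particular couplings of this kind have been studied at one loop for critical mixtures \cite{BB}. Here we need arbitrary functions. The symbol $\nabla$ will denote the covariant derivative of the internal metric $G_{AB}$, and $R_{AB}$ its Ricci tensor.

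We expand in the displacement $\nu$ and in normal coordinates $\chi^A$ for the fluctuation of $\phi$. A shell of wave vectors of logarithmic width $4\pi\,\delta t$ gives
\begin{equation}\label{shell}
\langle D_i\nu D_j\nu\rangle=\frac{g_{ij}}\kappa\,\delta t,\qquad
\langle\chi^A\chi^B\rangle=2G^{AB}\delta t .
\end{equation}
Besides (\ref{dJ}) we need the first variations
\begin{equation}\label{var}
\delta\sqrt g=-\sqrt g\,J\nu,\qquad
\delta(\sqrt g\,K)=\sqrt g\,(Jg^{ij}-J^{ij})D_iD_j\nu .
\end{equation}

Three known one-loop results will be used. For constant moduli and the displacement measure, the undulations give \cite{PL,For,Kl,DL}
\begin{equation}\label{known}
\delta\kappa=-3\,\delta t,\qquad \delta\kb=\tfrac{10}3\,\delta t,\qquad \delta\gamma=\frac\gamma\kappa\,\delta t .
\end{equation}
The first heat kernel coefficient of a scalar field in a potential $V$ gives
\begin{equation}\label{heat}
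\tfrac12\,\mathrm{Tr}\log(-D^2+V)\ \to\ \delta t\int\dd^2\sigma\sqrt g\,\big(V-\tfrac13K\big).
\end{equation}
On a fixed flat surface the internal metric changes by $\delta G_{AB}=-2R_{AB}\,\delta t$ \cite{Fr}.

\section*{Flow equations via a background field}
No invariant with two derivatives contains both the curvature and $D\phi$. We may therefore treat two backgrounds separately.

{\em Curved surface, constant $\phi$:}\quad The loop of $\nu$ gives (\ref{known}). By (\ref{heat}), the loop of $\chi$ adds $\nabla^2\kappa\,\delta t$, $\nabla^2\gamma\,\delta t$ and $(\nabla^2\kb-N/3)\,\delta t$ to the three coefficients. There is also a mixed loop. According to (\ref{dJ}) and (\ref{var}), the part of the $\chi\nu$ vertex with two derivatives is $\chi^AW_A^{ij}D_iD_j\nu$, where
\begin{equation}
W^{ij}=\Big[\big(\nabla\kappa+\tfrac12\nabla\kb\big)J-\nabla\gamma\Big]g^{ij}-\nabla\kb\,\big(J^{ij}-\tfrac12Jg^{ij}\big).
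\end{equation}
The remaining parts give no logarithm. In second order this vertex changes the energy density by
\begin{align}
&-\frac12\int\frac{\dd^2q}{(2\pi)^2}\frac{|W^{ij}q_iq_j|^2}{\kappa q^4\cdot q^2}\nonumber\\
&\qquad=-\frac{\delta t}\kappa\Big[\big|(\nabla\kappa+\tfrac12\nabla\kb)J-\nabla\gamma\big|^2+\tfrac18|\nabla\kb|^2(J^2-4K)\Big].
\end{align}
We have used that the traceless part of $J^{ij}$ contributes $\frac12(c_1-c_2)\cos2\vartheta$ in the direction $\vartheta$.

{\em Flat surface, varying $\phi$:}\quad The loop of $\chi$ gives the Ricci term, and the mixed loop only a tension. Three terms are quadratic in $\nu$. The term $\frac12\kappa(\phi)(\partial^2\nu)^2$ gives no logarithm by itself, as is seen by integrating over $\partial^2\nu$. The gradient energy of $\phi$ is multiplied by $\frac12(\partial\nu)^2\delta_{ij}-\partial_i\nu\partial_j\nu$, whose average vanishes. For the Gaussian curvature term, partial integration and (\ref{shell}) yield
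\begin{align}
\int\kb\,\det(\partial_i\partial_j\nu)&=\tfrac12\int\big(\partial_i\partial_j\kb-\delta_{ij}\partial^2\kb\big)\partial_i\nu\,\partial_j\nu\nonumber\\
&\to-\delta t\int\frac{\partial^2\kb}{2\kappa}=-\delta t\int\frac{\partial\kappa\cdot\partial\kb}{2\kappa^2}.
\end{align}

Collecting all contributions, we obtain
\begin{align}
\partial_t\kappa&=-3+\nabla^2\kappa-\frac{2|2\nabla\kappa+\nabla\kb|^2+|\nabla\kb|^2}{4\kappa},\label{F1}\\
\partial_t\kb&=\frac{10-N}3+\nabla^2\kb+\frac{|\nabla\kb|^2}{2\kappa},\label{F2}\\
\partial_t\gamma&=\frac\gamma\kappa+\nabla^2\gamma-\frac{(2\nabla\kappa+\nabla\kb)\cdot\nabla\gamma}\kappa,\label{F3}\\
\partial_tG_{AB}&=-2R_{AB}-\frac{\nabla_A\kappa\nabla_B\kb+\nabla_B\kappa\nabla_A\kb}{2\kappa^2}.\label{F4}
\end{align}
Two checks can be made at once. For constant $\kb$, the last two terms of (\ref{F1}) combine to $-\kappa^2\nabla^2(1/\kappa)$, the familiar rule that compliances are averaged. Moreover, the combination $\Sigma=2\kappa+\kb$ obeys
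\begin{equation}\label{F5}
\partial_t\Sigma=-\frac{8+N}3+\nabla^2\Sigma-\frac{|\nabla\Sigma|^2}\kappa .
\end{equation}
It stays independent of $\phi$ if it is so initially. This is required by the conformal invariance of $\sqrt g\,(J^2-4K)$.

We now return to the ghosts. Their diagrams are those of an $O(N)$ vector $\phi$ with $N=-2$ and $\rho=\frac12\phi\cdot\phi$, see e.g.\ \cite{CJ}. The Hamiltonian $H+H_{gh}$ is of the form (\ref{gen}) with
\begin{align}
&\kappa(\phi)=\kappa-\tfrac12Q\rho,\qquad \kb(\phi)=\kb+b\rho,\qquad \gamma(\phi)=\gamma+f\rho/\kappa,\nonumber\\
&G_{AB}=\delta_{AB}+(w/\kappa)\,\phi_A\phi_B,\qquad Q=p+b .
\end{align}
By (\ref{nil}) these expansions are exact, and $G_{AB}$ is the metric of a sphere of curvature $w/\kappa$. On such a sphere $R_{AB}=(N-1)(w/\kappa)G_{AB}$ and $\nabla^2\rho=N-2(N+1)(w/\kappa)\rho$. Hence
\begin{equation}
R_{AB}=-\frac{3w}\kappa G_{AB},\qquad \nabla^2\rho=-2+\frac{2w}\kappa\rho,\qquad|\nabla\rho|^2=2\rho .
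\end{equation}
Equation (\ref{F4}) multiplies the metric by $1+6w\,\delta t/\kappa$ and adds $Qb\,\phi_A\phi_B\,\delta t/2\kappa^2$ to it. We restore the normalization of the ghosts by $\rho\to(1-6w\,\delta t/\kappa)\rho$.

Let a dot denote the derivative with respect to $\tau$, where $\dd\tau=\dd t/\kappa$. The terms linear in $\rho$ in (\ref{F5}) and (\ref{F2}), together with the new metric, give
\begin{equation}\label{flow}
\dot p=p(2p-4w),\qquad \dot b=b(b-4w),\qquad \dot w=\tfrac12Qb+(Q-3)w-6w^2 .
\end{equation}
The terms without ghosts, and the linear term of (\ref{F3}), give
\begin{align}
&\frac{\dd\kappa}{\dd t}=Q-3,\qquad \frac{\dd\kb}{\dd t}=4-2b,\label{mod}\\
&\dot\gamma=\gamma-2f,\qquad \dot f=(2p+Q-2-4w)f+\tfrac12Q\gamma .\label{spon}
\end{align}
The coefficient in (\ref{first}) has thus become the running quantity $\alpha=3-Q$.

\section*{Renormalization of $\kappa$, $c_s$ and $\kb$ with the mean curvature measure}
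With the initial values (\ref{init}), repeated differentiation of (\ref{flow})--(\ref{spon}) yields
\begin{align*}
&Q=4+12\tau+8\tau^2+\dots,\qquad b=2+4\tau-8\tau^2+\dots,\\
&\gamma/\gamma_0=1+\tau-\tfrac32\tau^2-\tfrac{43}6\tau^3+\dots,\qquad \tau=x-\tfrac12x^2-\tfrac53x^3+\dots
\end{align*}
It follows that
\begin{align}
\kappa&=\kappa_0\big(1+x+6x^2+\tfrac23x^3+O(x^4)\big),\label{R1}\\
\kb&=\kb_0-\kappa_0\big(4x^2-\tfrac{20}3x^3+O(x^4)\big),\label{R2}\\
c_s&=c_{s0}\big(1-8x^2+O(x^4)\big).\label{R3}
\end{align}
The terms of first order are the three results of Pinnow and Helfrich. Each of them is corrected at second order, and the correction to $\kappa$ equals the first order term already at $x=1/6$.

In order to control the whole series, we introduce $s=b/p$, $z=w/p$ and a parameter $\lambda$ with $\dd\lambda=p\,\dd\tau$. The flow (\ref{flow}) becomes
\begin{align}
&\frac{\dd s}{\dd\lambda}=-s(2-s),\qquad \frac{\dd\log p}{\dd\lambda}=2-4z,\label{sp}\\
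&\frac{\dd z}{\dd\lambda}=\tfrac12s(1+s)-(1-s)z-2z^2-\frac{3z}p .\label{z}
\end{align}
Here $s=1-\tanh\lambda$. The right-hand side of (\ref{z}) is positive at $z=0$, so that $z\ge0$. Consequently $p\le2e^{2\lambda}=2(2-s)/s$. Replacing $p$ by this bound in (\ref{z}) gives an upper estimate $F(s,z)$ for $\dd z/\dd\lambda$. We compare $z$ successively with three curves.

For $s\ge\frac12$ the curve $z=s(1-s)$, which passes through the initial point, has a slope exceeding $F$ by
\[
s(1-s)(2s-1)\Big(1-s+\frac1{2-s}\Big)\ge0 .
\]
For $s\le\frac12$ the line $z=\frac14$ cannot be crossed, because
\[
F(s,\tfrac14)=\frac{(2s-1)(3-s^2)}{4(2-s)}\le0 .
\]
At the point $\lambda_1$ where $\cosh\lambda_1=2$ this line meets the curve $z=1/(2\cosh\lambda)$. The latter has slope $-(1-s)z$ and satisfies $2z^2=\frac12s(2-s)$, so its slope exceeds $F$ by at least $\frac12s(1-2s)\ge0$. The solution therefore exists for all $\lambda\ge0$ and obeys
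\begin{equation}\label{zb}
0\le z\le\min\Big(\frac14,\frac1{2\cosh\lambda}\Big),\qquad 2e^\lambda\le p\le2e^{2\lambda}.
\end{equation}

A first consequence is
\begin{equation}
\dot Q=p^2\big[2+s^2-4z(1+s)\big]\ge p^2(1-s+s^2)>0 .
\end{equation}
Thus $\kappa$ is a strictly convex function of $\log M$ and lies above the first order result throughout.

By (\ref{zb}), both $\tau=\int\dd\lambda/p$ and $\Lambda=\int z\,\dd\lambda$ have finite limits for $\lambda\to\infty$. Integrating (\ref{mod}) and (\ref{sp}), we find
\begin{equation}\label{par}
\frac\kappa{\kappa_0}=\frac{e^{2\lambda-3\tau}}{\cosh\lambda},\qquad p=2e^{2\lambda-4\Lambda},\qquad
x=\int_0^\lambda\frac{e^{4\Lambda-3\tau}}{2\cosh\lambda'}\,\dd\lambda' .
\end{equation}
For large $\lambda$ the rigidity grows as $e^\lambda$, whereas $x$ approaches a finite value $x_*$ as $e^{-\lambda}$. The sum of the leading logarithms therefore has a simple pole,
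\begin{equation}\label{pole}
\kappa\simeq\frac{C\kappa_0}{x_*-x},\qquad \tfrac13<x_*<2 ,
\end{equation}
where $C>0$ and $x_*$ are pure numbers.

The bounds on $x_*$ are obtained as follows. With $\Lambda\ge0$, $\tau\le\frac12(1-e^{-\lambda})$ and Jensen's inequality,
\[
x_*\ge\int_0^1\frac{e^{-3(1-\zeta)/2}}{1+\zeta^2}\,\dd\zeta\ge\frac\pi4\exp\Big(\frac3\pi\log2-\frac32\Big)>\frac13 .
\]
For $\lambda\le\lambda_1$ we have $4\Lambda\le\lambda$. For $\lambda\ge\lambda_1$ we have $3\tau\ge\frac34(1-e^{-2\lambda_1})>\log2$ and $4\Lambda\le\lambda_1+2\int_{\lambda_1}^\lambda\dd\lambda'/\cosh\lambda'$, the last integral tending to $\pi/6$. Since $e^{\lambda_1}=2+\sqrt3$,
\[
x_*\le\tfrac12(\lambda_1+\log2)+\tfrac18(2+\sqrt3)(e^{\pi/3}-1)<2 .
\]

Near the pole the expansion parameter $p/\kappa$ grows as $\kappa/\kappa_0^2$. The pole should thus be read as the onset of strong coupling, not as a true divergence. It is reached at a size $L_*$ with
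\begin{equation}\label{Lstar}
\log(L_*/a)\simeq4\pi x_*\kappa_0 .
\end{equation}
Since $x_*>\frac13$, this lies beyond the persistence length of the displacement measure.

Finally, the spontaneous curvature changes its sign before the pole. Let $\gamma_0>0$ and suppose that $\gamma$ stays positive. Then $f>0$ for $\tau>0$, and (\ref{spon}) gives $\dot f/f\ge\dd\log(p\kappa)/\dd\tau$. Hence $\int f\,\dd\tau$ grows at least like $\int p\kappa\,\dd\tau=\int\kappa\,\dd\lambda$, which diverges. Because $\tau$ is bounded and $\dd(e^{-\tau}\gamma)/\dd\tau=-2e^{-\tau}f$, this drives $\gamma$ to $-\infty$, contrary to the assumption. At the first zero of $\gamma$ we have $\dot\gamma=-2f<0$.

\section*{Renormalization with other local measures}
One may ask whether a different Jacobian would make the law (\ref{first}) with negative $\alpha$ valid at all scales. At a fixed point of (\ref{flow}), $p$ equals $0$ or $2w$, and $b$ equals $0$ or $4w$. The third equation then leaves five solutions:
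\begin{equation}\label{fp}
\begin{array}{c|ccccc}
p&0&0&-3/2&1/2&0\\
b&0&0&0&1&2\\
w&0&-1/2&-3/4&1/4&1/2\\ \hline
\alpha&3&3&9/2&3/2&1
\end{array}
\end{equation}
All of them soften the membrane. The last one softens least and is the only one that leaves $\kb$ unchanged. It is attractive, with eigenvalues $-2,-2,-3$.

We now prove a stronger statement. {\em For arbitrary $p_0,b_0,w_0$ the flow ends at a finite value of $x$, and on approaching it at least one of the expansion parameters $1/\kappa$, $p/\kappa$, $b/\kappa$, $w/\kappa$ is unbounded.}

The second part follows from the first. If these four quantities were bounded, the equations for $p,b,w,\kappa$ as functions of $t$ would be linear with bounded coefficients, and the solution could be continued.

For the first part we must show that $t=\int\kappa\,\dd\tau$ is finite on the maximal interval of existence. With $E=\exp(-4\int w\,\dd\tau)$ and $v=\int E\,\dd\tau$, the first two equations of (\ref{flow}) and eq.~(\ref{mod}) are solved by
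\begin{equation}\label{sol}
p=\frac{p_0E}{1-2p_0v},\qquad b=\frac{b_0E}{1-b_0v},\qquad
\kappa=\frac{\kappa_0e^{-3\tau}}{\sqrt{1-2p_0v}\,(1-b_0v)} .
\end{equation}
Note that $v$ is increasing. If neither denominator tends to zero, $\kappa$ is bounded by a multiple of $e^{-3\tau}$ and the claim follows. Two cases remain.

{\em Only $1-2p_0v$ tends to zero:}\quad Then $p>0$, $\lambda\to\infty$ and $s\to0$. By (\ref{z}) we eventually have $z<\frac1{10}$ as well as $|s|<\frac1{10}$, so that
\[
\frac{\dd}{\dd\tau}\frac\kappa p=-\kappa\Big(1-s-4z+\frac3p\Big)\le-\frac\kappa2 .
\]
As $\kappa/p$ is positive, $\kappa$ is integrable.

{\em The factor $1-b_0v$ tends to zero:}\quad Then $b>0$ and $\mu=\int b\,\dd\tau\to\infty$. The ratio $r=p/b$ either tends to zero or equals $\frac12$ identically, so we may assume $-\frac1{10}\le r\le\frac12$. The variables $y=w/b$ and $u=1/b$ obey
\begin{equation}\label{yu}
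\frac{\dd y}{\dd\mu}=(y+\tfrac12)(1+r-2y)-3yu,\qquad \dot u=4y-1 .
\end{equation}
If $y$ remains at or below $-\frac12$, then $\dd(\kappa/b)/\dd\tau=\kappa(r+4y-3u)\le-\frac32\kappa$, and $\kappa$ is integrable. Otherwise $y$ rises through zero and afterwards stays positive and bounded. From (\ref{flow}) and (\ref{yu}),
\[
\frac{\dd}{\dd\mu}\log\frac{\kappa b^3}y=4-10y-\frac{1+r}{2y}\le4-\sqrt{18}<-\frac15 .
\]
Since $u$ grows at most linearly in $\tau$, we obtain $\kappa\le\mathrm{const}\,(1+\tau)^3e^{-\mu/5}$. On the other hand, $Q\le\frac32b$ gives $\kappa\le\mathrm{const}\,e^{3\mu/2-3\tau}$. Multiplying the fifteenth power of the first bound by the square of the second eliminates $\mu$:
\[
\kappa^{17}\le\mathrm{const}\,(1+\tau)^{45}e^{-6\tau}.
\]
Again $\kappa$ is integrable, which completes the proof.

For the weighted curvatures $g^{n/2}J$ with $0\le n\le\frac12$ we can also say how the flow ends. Their first order coefficient is $\alpha=4n-1$, and $w$ is positive for $\tau>0$.

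If $n<\frac14$, then $s$ starts below $2$ and decays as $e^{-2\lambda}$. Equation (\ref{z}) gives $z=O(e^{-\lambda})$, so $\Lambda$ and $\tau$ are bounded and $\kappa$ has a simple pole as before.

If $n\ge\frac14$, then $\dd r/\dd\mu=-r(1-2r)$ with $0\le r\le\frac12$, and $0\le y\le\frac34$. The variable $u$ is bounded away from zero. Indeed, for $u\le\frac1{12}$ and $y\le\frac13$ we have $\dd y/\dd\mu\ge\frac1{12}$, while always $\dd\log u/\dd\mu\ge-1$. Hence $u$ can fall below $\frac1{12}$ by at most a factor $e^{-4}$ before it increases again, and $\tau\to\infty$. By (\ref{yu}), the function ${\cal E}=\frac13u\dot u^2+(u-r-\frac12)^2$ satisfies
\[
\dot{\cal E}=-\tfrac23(1-r+3u)\,\dot u^2-2\dot r\,(u-r-\tfrac12).
\]
As $r$ is monotonic and bounded, ${\cal E}$ is bounded and $\dot u^2$ is integrable. The higher derivatives of $u$ are bounded, so $\dot u$ and $\ddot u$ tend to zero. This means $y\to\frac14$ and $u-r\to\frac12$.

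Thus every member of this family that stiffens the membrane at first order runs into a pole. The marginal one, $n=\frac14$, flows to the fixed point with $\alpha=\frac32$. All others flow to the fixed point with $\alpha=1$.

\section*{Check of the flow via supersymmetry}
The fixed point with $\alpha=1$ can be obtained without calculating any loop. Consider the height superfield $\Phi=h+\theta\psi+\bar\theta\pb+\theta\bar\theta\,\omega$ over a plane, with $\int\dd^2\theta\,\theta\bar\theta=1$, and the action
\begin{equation}\label{susy}
S=\int\dd^2\sigma\,\dd^2\theta\,\Big[\sqrt{1+(\partial\Phi)^2+\kappa^{-1}\partial_{\bar\theta}\Phi\,\partial_\theta\Phi}+c_s\Phi\Big].
\end{equation}
Kogon and Wallace introduced this superspace area for an interface in a random field \cite{KW}. Ho\v rava recognized actions of this type as rigid strings and showed asymptotic freedom at one loop \cite{Ho}. What we add is the place of the model in the flow (\ref{flow}).

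Since $(\partial_\theta\Phi)^2=0$, the expansion of the root in $1/\kappa$ ends after the linear term. Let $m=g^{-1/2}$, and let $m_i$, $m_{ij}$ be its derivatives with respect to the slopes $\partial_ih$. The $\theta$ integration gives
\begin{align}
S&=\int\dd^2\sigma\Big[-(J-c_s+j)\,\omega-\frac{m\omega^2}{2\kappa}+\Big(mg^{ij}+\frac{\rho\,m_{ij}}{2\kappa}\Big)\partial_i\pb\,\partial_j\psi\Big],\nonumber\\
j&=(2m_i\partial_i\rho+\rho\,\partial_im_i)/2\kappa .
\end{align}
Integrating $\omega$ along the imaginary axis turns the first two terms into $\frac12\kappa\sqrt g\,(J-c_s+j)^2$, which contains the bending energy.

The action is invariant under rotations, so the ghost couplings may be read off at a point of zero slope. There $m_i=0$, $\partial_im_i=-J$ and $m_{ij}=-\delta_{ij}$. The term linear in $j$ gives, after a partial integration, $\frac12J(J-c_s)\rho$. Passing from vertical to normal components, $\psi\to\sqrt g\,\psi$ and $\pb\to\sqrt g\,\pb$, adds $-(\partial^2\sqrt g)\rho=-(J^2-2K)\rho$. By (\ref{nil}) the quartic term is $(D\rho)^2/4\kappa$. Comparison with (\ref{gh}) yields
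\begin{equation}\label{star}
p=0,\qquad b=2,\qquad w=\tfrac12,\qquad f=\tfrac12\gamma .
\end{equation}
The quadratic part is the Jacobian of $g^{1/4}(J-c_s)$, the variable in which the bending energy is a plain sum of squares.

Supersymmetry predicts how these parameters behave. After a rescaling of $\theta$, the action is $\kappa$ times the area of a surface in superspace plus $\gamma\int\Phi$. Symmetry and power counting allow no other terms, so the form (\ref{star}) must be preserved. The term linear in $\Phi$ enters no irreducible diagram, so $\gamma$ is constant. Every counterterm is a superspace integral and vanishes for $\psi=\pb=\omega=0$, so none is proportional to $K$. Inserting (\ref{star}) in (\ref{flow})--(\ref{spon}), we find indeed
\[
\dot p=\dot b=\dot w=\dot f=\dot\gamma=0,\qquad \dd\kb/\dd t=0 .
\]
The cancellations in $\dot b$, $\dot w$ and $\dot f$ involve all three kinds of loops calculated above.

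The symmetry also determines the subleading logarithms at this fixed point. Order by order, dimensional reduction \cite{PS,KW} maps (\ref{susy}) on an ordinary interface with two dimensions fewer. Comparing the propagators gives its temperature as $T=1/(4\pi\kappa)$, in units of its tension. For an interface of dimension $\epsilon$ the flow is \cite{WZ}
\[
\dd T/\dd\log L=-\epsilon T+T^2+\tfrac12T^3+\dots,
\]
and it is known to four loops \cite{FG}. At $\epsilon=0$ this yields
\begin{equation}\label{allorders}
\frac{\dd\kappa}{\dd t}=-1-\frac1{8\pi\kappa}+O(\kappa^{-2}),\qquad \kb=\kb_0,\qquad \kappa c_s=\kappa_0c_{s0}.
\end{equation}
The first term confirms $\alpha=1$ once more, and the last two relations hold to all orders.

\section*{Conclusion}
We have summed the leading logarithms of the three elastic parameters for the mean curvature measure. The results of Pinnow and Helfrich are the first terms of (\ref{R1})--(\ref{R3}). Beyond them the stiffening accelerates up to the pole (\ref{pole}), the Gaussian modulus is renormalized, and the spontaneous curvature passes through zero. No local second order Jacobian keeps a stiff membrane weakly coupled at all scales. Each has a characteristic length that grows exponentially with $\kappa_0/kT$, and each self-similar one softens the membrane. The only self-similar measure that conserves $\kb$ is the supersymmetric one, which has Helfrich's original coefficient $\alpha=1$.

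The flow equations rest on renormalized perturbation theory, while the statements about their solutions are exact. They do not describe the strongly coupled membrane beyond $L_*$ or the regime $\kappa_0\lesssim kT$ explored in \cite{Ni}. Nor do they cover nonlocal Jacobians, or decide which measure a given microscopic model realizes.

\end{document}
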